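\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb H}
\newcommand{\PP}{\mathscr P}
\newcommand{\EE}{\mathscr E}
\newcommand{\XX}{\mathscr X}
\newcommand{\NN}{\mathscr N}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sq}{\operatorname{sq}_-}

\title[Realization of generalized Schur functions]
{A short proof of the realization theorem for slice hyperholomorphic
generalized Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Alpay, Colombo and
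Sabadini which characterizes slice hyperholomorphic generalized Schur functions
by their observable coisometric realizations in quaternionic Pontryagin spaces.
Both implications are read off from one telescoping identity for finite
sequences. No reproducing kernel space and no computation with $\star$-products
is needed. Continuity of the operators follows by completing a square, which
also proves Shmulyan's theorem on contractive relations. The realization of
generalized Carath\'eodory functions is a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A contractive analytic function in the unit disk can be written as
$D+zC(I-zA)^{-1}B$, where $A,B,C,D$ are the blocks of a Hilbert space
coisometry; see de Branges and Rovnyak \cite{dbr}. Following Krein and Langer
\cite{kl}, one considers more generally matrix-valued functions $\Theta$ for
which
\[
\frac{J_2-\Theta(z)J_1\Theta(w)^*}{1-z\overline w}
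\]
has $\kappa$ negative squares. Here $J_1$ and $J_2$ are signature matrices
(that is, $J_i=J_i^*=J_i^{-1}$) whose numbers of negative eigenvalues,
$\sq J_1$ and $\sq J_2$, are equal. The realization persists, with a Pontryagin
space of index $\kappa$ as state space; see \cite[Theorem 2.2.1]{adrs}.
Alpay, Colombo and Sabadini carried this result over to slice hyperholomorphic
functions of a quaternionic variable, in \cite{acs1} for Hilbert spaces and in
\cite[Theorem 9.2]{acs2} in general. The latter result is Theorem
\ref{tm:main} below, and our aim is to simplify its proof.

\smallskip
The argument of \cite{acs2} is modeled on \cite{adrs}, and the same scheme is
used for the half-space in \cite{acls}. One takes the reproducing kernel
Pontryagin space of the kernel and proves that its elements are slice
hyperholomorphic \cite[Theorems 4.10, 8.2 and 8.3]{acs2}. One checks that a
linear relation built from kernel functions is isometric and densely defined,
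extends it by Shmulyan's theorem \cite[Theorem 7.2]{acs2}, and computes the
adjoint. The converse requires a factorization of the kernel, obtained by
calculating with left and right $\star$-products as in
\cite[Proposition 9.3]{acs2}.

\smallskip
We replace the kernel at the outset by a Hermitian form on finite sequences.
The two have the same index because they live on subspaces of $\ell^2$ with
the same closure (Proposition \ref{pn:neg}). After this no function theory is
left: an observable coisometric realization amounts to a completion of this
form. The only estimate, Lemma \ref{la:ext}, shows in one stroke that the
operators are well defined and bounded. We take for granted the elementary
geometry of quaternionic Hilbert spaces (completions, orthogonal complements,
adjoints) and the unitary diagonalization of Hermitian quaternionic matrices,
for which see \cite{as}, together with basic facts on holomorphic functions of
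one complex variable. Everything else is proved here.

\smallskip
Several of the underlying ideas are old. Pontryagin spaces were built from
Toeplitz forms on finite sequences by Iohvidov and Krein \cite{ik}; for
indefinite Toeplitz sequences over the quaternions see \cite{acks}. Negative
squares are related to Taylor coefficients in \cite{acdr} and, for quaternionic
power series, in \cite[Proposition 5.1]{acs3}, where the proof splits the kernel
and integrates it over two circles. Our form is a supplied energy in the sense
of Willems \cite{w}, and in the positive case Arov and Staffans \cite{ars}
obtain state spaces by completing such forms. Reading the operators off an
equality of two forms is the familiar lurking isometry argument. What we add
are the proofs of Lemma \ref{la:ext} and Proposition \ref{pn:neg}, and the
arrangement which yields both implications from them.

\smallskip
Five sections follow. Section 2 fixes notation. Section 3 contains two lemmas
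on Pontryagin spaces, and Section 4 the passage from the kernel to sequences.
The realization theorem is proved in Section 5 and applied to generalized
Carath\'eodory functions in Section 6.

\section{Slice hyperholomorphic functions}

Let $\hh$ denote the quaternions and $\mathbb B$ their open unit ball. For
$I\in\hh$ with $I^2=-1$ put $\mathbb C_I=\mathbb R+I\mathbb R$. These planes
cover $\hh$. Throughout, $\Omega\subseteq\mathbb B$ is an open neighborhood of
the origin which is a slice domain, meaning that every $\Omega\cap\mathbb C_I$
is connected. A ball centered at $0$ is an example.

\begin{Dn}
A real differentiable function $h:\Omega\to\hh^{M\times N}$ is \emph{slice
hyperholomorphic} if its restriction to each $\Omega\cap\mathbb C_I$ is
holomorphic, where $\mathbb C_I$ acts on $\hh^{M\times N}$ by left
multiplication.
\end{Dn}

The Taylor coefficients of these restrictions at $0$ can be computed along the
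real axis, and so do not depend on $I$. Thus $h(p)=\sum_{n\ge0}p^nh_n$ near
$0$. By the identity theorem on each plane, $h$ vanishes in $\Omega$ if and only
if all the $h_n$ vanish.

The $\star$-product of power series is the convolution of their coefficients,
and $(I-pA)^{-\star}$ stands for $\sum_{n\ge0}p^nA^n$. We use these symbols only
to state the results in their usual form. In particular, for bounded operators
and small $p$,
\[
D+pC\star(I-pA)^{-\star}B=D+\sum_{n=0}^\infty p^{n+1}CA^nB.
\]

\section{Quaternionic Pontryagin spaces}

Vector spaces and linear maps are right linear over $\hh$, and Hermitian forms
satisfy $[xa,yb]=\overline b[x,y]a$. A linear map is \emph{isometric} if it
preserves the forms; it need not be injective. The \emph{index} $\ind\XX$ of a
space with a Hermitian form is the supremum of the integers $m\ge0$ for which
some $x_1,\dots,x_m\in\XX$ have a negative definite Gram matrix $([x_j,x_i])$.
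Diagonalizing the Gram matrix of any finite family, one sees that its number of
negative eigenvalues is the index of the span of the family.

A \emph{Pontryagin space} is an orthogonal direct sum $\PP=\PP_+\oplus\PP_-$,
where $(\PP_+,[\cdot,\cdot])$ and $(\PP_-,-[\cdot,\cdot])$ are Hilbert spaces
and $\dim\PP_-<\infty$. Its index is $\dim\PP_-$, since a negative definite
subspace meets $\PP_+$ only in $0$. It is a Hilbert space for the norm given by
$\|\xi\|^2=[\xi_+,\xi_+]-[\xi_-,\xi_-]$, and in terms of the corresponding inner
product $[\xi,\eta]=\langle\xi_+-\xi_-,\eta\rangle$. Consequently
$|[\xi,\eta]|\le\|\xi\|\,\|\eta\|$, bounded operators have adjoints with respect
to $[\cdot,\cdot]$, and a subspace is dense if and only if no nonzero vector is
$[\cdot,\cdot]$-orthogonal to it. For a signature matrix $J\in\hh^{N\times N}$,
the form $[u,v]=v^*Ju$ makes $\hh^N$ a Pontryagin space $\hh^N_J$ of index
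$\sq J$.

The first lemma is standard.

\begin{La}\label{la:ind}
Let $\XX$ be a space with a Hermitian form.
\begin{enumerate}
\item[(a)] If $\XX$ is mapped isometrically onto a dense subspace of a normed
space $\mathscr Y$ with a continuous Hermitian form, then
$\ind\XX=\ind\mathscr Y$.
\item[(b)] If $\ind\XX=\kappa<\infty$, then $\XX$ can be mapped isometrically
onto a dense subspace of a Pontryagin space of index $\kappa$.
\end{enumerate}
\end{La}

\begin{proof}
(a) Isometric maps preserve Gram matrices, and a negative definite Gram matrix
remains so when the vectors are slightly perturbed.

(b) Let $\NN$ be a negative definite subspace of dimension $\kappa$. The Gram
matrix of a basis of $\NN$ is invertible, so $\XX=\NN^{\perp}\oplus\NN$. The
form is nonnegative on $\NN^\perp$, for otherwise $\ind\XX>\kappa$. Take
$\PP_-=\NN$, and let $\PP_+$ be the completion of $\NN^\perp$ modulo its null
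vectors.
\end{proof}

\begin{La}\label{la:ext}
Let $\PP$ and $\mathscr Q$ be Pontryagin spaces of the same index, and let
$F:\XX\to\PP$ and $G:\XX\to\mathscr Q$ be linear maps on a vector space $\XX$.
Assume that $F$ has dense range and that
\[
[Gx,Gx]\le[Fx,Fx],\qquad x\in\XX.
\]
Then $G=WF$ for a bounded operator $W:\PP\to\mathscr Q$.
\end{La}

\begin{proof}
By Lemma \ref{la:ind}(a) the range of $F$ has index $\dim\mathscr Q_-$. Hence
$\XX$ has a subspace $\NN$ of this dimension on which $|v|=(-[Fv,Fv])^{1/2}$ is
a norm. Choose $\gamma$ such that $\|Fv\|\le\gamma|v|$ and
$\|Gv\|\le\gamma|v|$ on $\NN$. For nonzero $v\in\NN$ we have $[Gv,Gv]<0$. So
the map $v\mapsto(Gv)_-$ from $\NN$ to $\mathscr Q_-$ is injective, and
therefore onto.

Given $x\in\XX$, we can thus find $v\in\NN$ such that $h=G(x-v)$ lies in
$\mathscr Q_+$. With $t=\|Fx\|$,
\[
\|h\|^2=[h,h]\le[Fx-Fv,Fx-Fv]\le t^2+2\gamma t|v|-|v|^2,
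\]
that is,
\begin{equation}\label{eq:square}
\|h\|^2+(|v|-\gamma t)^2\le(1+\gamma^2)t^2.
\end{equation}
Hence $\|h\|\le(1+\gamma)t$ and $|v|\le(1+2\gamma)t$, and so
\[
\|Gx\|\le\|h\|+\gamma|v|\le(1+2\gamma+2\gamma^2)\|Fx\|.
\]
The map $Fx\mapsto Gx$ is therefore well defined and bounded, and it extends to
$\PP$.
\end{proof}

\begin{Rk}
Let $\XX\subseteq\PP\times\mathscr Q$ be a linear relation with dense domain,
such that $[\eta,\eta]\le[\xi,\xi]$ for $(\xi,\eta)\in\XX$. Applying the lemma
to the coordinate maps, we find that $\XX$ lies in the graph of a bounded
operator, which is a contraction by continuity. This is Shmulyan's theorem
\cite[Theorem 7.2]{acs2}. A correction by a vector of $\NN$ also occurs in
\cite[p.~30]{adrs} and \cite{acs2}, where it serves to show that the relation
is single valued, continuity being proved by a separate argument. Another proof,
in \cite{adrs2}, goes through a reduction to the isometric case. Inequality
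\eqref{eq:square} makes these further steps unnecessary.
\end{Rk}

\section{Negative squares}

\begin{Dn}
An $\hh^{M\times M}$-valued kernel $K(p,q)=K(q,p)^*$ has $\kappa$ \emph{negative
squares} in $\Omega$ if $\kappa$ is the largest number of negative eigenvalues
of the matrices $(c_i^*K(p_i,p_j)c_j)$ formed from finitely many $p_j\in\Omega$
and $c_j\in\hh^M$.
\end{Dn}

Let $J_1\in\hh^{N\times N}$ and $J_2\in\hh^{M\times M}$ be signature matrices.
Let $\Theta:\Omega\to\hh^{M\times N}$ be slice hyperholomorphic, with Taylor
coefficients $\Theta_n$ at $0$, and put
\[
K_\Theta(p,q)=\sum_{\ell=0}^\infty
p^\ell\bigl(J_2-\Theta(p)J_1\Theta(q)^*\bigr)\overline q^{\,\ell}.
\]
We denote by $\EE$ the space of finitely supported sequences
$x=(x_0,x_1,\dots)$ in $\hh^M$, with the Hermitian form
\begin{equation}\label{eq:form}
[x,y]_\Theta=\sum_{\ell\ge0}\bigl(y_\ell^*J_2x_\ell-(Ty)_\ell^*J_1(Tx)_\ell\bigr),
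\quad\text{where}\quad
(Tx)_\ell=\sum_{n\ge0}\Theta_n^*x_{\ell+n}.
\end{equation}
Both sums are finite.

\begin{Pn}\label{pn:neg}
The kernel $K_\Theta$ has $\kappa$ negative squares in $\Omega$ if and only if
$\ind\EE=\kappa$.
\end{Pn}

\begin{proof}
On the Hilbert space $\ell^2(\hh^M)\oplus\ell^2(\hh^N)$ consider the continuous
Hermitian form
\[
[(f,g),(f',g')]=\sum_{\ell\ge0}
\bigl((f'_\ell)^*J_2f_\ell-(g'_\ell)^*J_1g_\ell\bigr).
\]
The map $x\mapsto(x,Tx)$ is isometric from $\EE$ onto a subspace $\mathscr G$.
Let $\mathscr K$ be the span of the vectors
\[
k_{q,c}=\bigl((\overline q^{\,\ell}c)_{\ell\ge0},\,
(\Theta(q)^*\overline q^{\,\ell}c)_{\ell\ge0}\bigr),
\qquad q\in\Omega,\ c\in\hh^M.
\]
Since $[k_{q,c},k_{p,d}]=d^*K_\Theta(p,q)c$, the number of negative squares of
$K_\Theta$ is $\ind\mathscr K$. By Lemma \ref{la:ind}(a) it suffices to show that
$\mathscr G$ and $\mathscr K$ have the same closure, that is, the same
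orthogonal complement for the Hilbert space inner product.

Given $(f,g)$, put
\[
h(p)=\sum_{\ell\ge0}p^\ell\bigl(f_\ell+\Theta(p)g_\ell\bigr).
\]
The two power series $\sum p^\ell f_\ell$ and $\sum p^\ell a\,g_\ell$, for any
constant matrix $a$, converge in $\mathbb B$, and the series for $h$ converges
locally uniformly in $\Omega$. So $h$ is slice hyperholomorphic, with Taylor
coefficients $h_n=f_n+\sum_{\ell\le n}\Theta_{n-\ell}g_\ell$. Moreover
\[
\langle(f,g),k_{p,c}\rangle=c^*h(p)
\qquad\text{and}\qquad
\langle(f,g),(x,Tx)\rangle=\sum_{n\ge0}x_n^*h_n.
\]
Thus $(f,g)\perp\mathscr K$ means that $h$ vanishes in $\Omega$, and
$(f,g)\perp\mathscr G$ means that all the $h_n$ vanish. These conditions are
equivalent.
\end{proof}

\section{Generalized Schur functions}

We keep the notation of the previous section, and assume now that
$\sq J_1=\sq J_2$.

\begin{Dn}
The function $\Theta$ is a \emph{generalized Schur function} of class
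$\mathscr S_\kappa(J_2,J_1)$ if $K_\Theta$ has $\kappa$ negative squares in
$\Omega$. A pair of operators $(C,A)$ is \emph{observable} if
$\bigcap_{n\ge0}\ker CA^n=\{0\}$.
\end{Dn}

By Proposition \ref{pn:neg}, the number $\kappa$ does not depend on the choice
of $\Omega$. Below, adjoints refer to the indefinite form on $\PP$ and to the
Euclidean inner products on $\hh^N$ and $\hh^M$. We place $J_1$ and $J_2$ in
\eqref{eq:coiso} as in \cite[Proposition 9.3]{acs2}, which is what the sizes of
the matrices in $K_\Theta$ require; they are interchanged in the printed
statement of \cite[Theorem 9.2]{acs2}.

\begin{Tm}\label{tm:main}
A slice hyperholomorphic function $\Theta:\Omega\to\hh^{M\times N}$ belongs to
$\mathscr S_\kappa(J_2,J_1)$ if and only if, near the origin,
\begin{equation}\label{eq:real}
\Theta(p)=D+pC\star(I_\PP-pA)^{-\star}B,
\end{equation}
where $\PP$ is a Pontryagin space of index $\kappa$, the pair $(C,A)$ is
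observable, and $A,B,C,D$ are the blocks of a bounded operator from
$\PP\oplus\hh^N$ to $\PP\oplus\hh^M$ such that
\begin{equation}\label{eq:coiso}
\begin{pmatrix}A&B\\C&D\end{pmatrix}
\begin{pmatrix}I_\PP&0\\0&J_1\end{pmatrix}
\begin{pmatrix}A&B\\C&D\end{pmatrix}^*
=\begin{pmatrix}I_\PP&0\\0&J_2\end{pmatrix}.
\end{equation}
\end{Tm}

\begin{proof}
Condition \eqref{eq:coiso} says that the operator
\begin{equation}\label{eq:W}
W=\begin{pmatrix}A^*&C^*\\B^*&D^*\end{pmatrix}:
\PP\oplus\hh^M_{J_2}\longrightarrow\PP\oplus\hh^N_{J_1}
\end{equation}
is isometric. Let $Rx=(x_1,x_2,\dots)$ be the backward shift on $\EE$. For each
$x$ we have $R^nx=0$ when $n$ is large. With any linear map $\Gamma$ from $\EE$
to a Pontryagin space $\PP$ we associate the maps
\[
Fx=\begin{pmatrix}\Gamma Rx\\x_0\end{pmatrix}\in\PP\oplus\hh^M_{J_2},
\qquad
Gx=\begin{pmatrix}\Gamma x\\(Tx)_0\end{pmatrix}\in\PP\oplus\hh^N_{J_1}.
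\]
The first two steps express the conditions of the theorem in terms of these
maps.

\medskip\noindent
STEP 1: {\sl $\Gamma$ is isometric if and only if $[Gx,Gy]=[Fx,Fy]$ for all
$x,y\in\EE$.}

\medskip
Splitting off the term $\ell=0$ in \eqref{eq:form} gives
\[
[x,y]_\Theta-[Rx,Ry]_\Theta=y_0^*J_2x_0-(Ty)_0^*J_1(Tx)_0.
\]
Hence, with $\delta(x,y)=[\Gamma x,\Gamma y]-[x,y]_\Theta$,
\[
[Gx,Gy]-[Fx,Fy]=\delta(x,y)-\delta(Rx,Ry).
\]
This vanishes if $\delta=0$. Conversely, if it vanishes identically, then
$\delta(x,y)=\delta(R^nx,R^ny)=0$ for large $n$.

\medskip\noindent
STEP 2: {\sl A bounded operator $W$, written as in \eqref{eq:W}, satisfies
$G=WF$ if and only if \eqref{eq:real} holds and
\begin{equation}\label{eq:Gamma}
\Gamma x=\sum_{n\ge0}A^{*n}C^*x_n,\qquad x\in\EE.
\end{equation}
In that case $(C,A)$ is observable if and only if $\Gamma$ has dense range.}

\medskip
The two rows of $G=WF$ are
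\[
\Gamma x=A^*\Gamma Rx+C^*x_0
\qquad\text{and}\qquad
\sum_{n\ge0}\Theta_n^*x_n=B^*\Gamma Rx+D^*x_0.
\]
By iteration, the first is equivalent to \eqref{eq:Gamma}. Given
\eqref{eq:Gamma}, the second says that $\Theta_0=D$ and $\Theta_{n+1}=CA^nB$
for $n\ge0$, which is \eqref{eq:real}. Finally,
$[\xi,\Gamma x]=\sum_nx_n^*CA^n\xi$, so the vectors orthogonal to the range of
$\Gamma$ are those of $\bigcap_n\ker CA^n$.

\medskip\noindent
STEP 3: {\sl The two implications.}

\medskip
Let $\Theta\in\mathscr S_\kappa(J_2,J_1)$. By Proposition \ref{pn:neg} and
Lemma \ref{la:ind}(b) there is an isometric map $\Gamma$ with dense range from
$\EE$ to a Pontryagin space $\PP$ of index $\kappa$. Then $F$ has dense range,
because $Rx$ and $x_0$ can be prescribed independently. The two spaces in
\eqref{eq:W} have the same index $\kappa+\sq J_1$. By Step 1 and Lemma
\ref{la:ext}, $G=WF$ for a bounded $W$, which is isometric on the range of $F$
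and hence everywhere. Define $A,B,C,D$ by \eqref{eq:W}. Then \eqref{eq:coiso}
holds, and Step 2 gives \eqref{eq:real} and observability.

Conversely, given a realization as in the statement, define $\Gamma$ by
\eqref{eq:Gamma}. By Step 2, $\Gamma$ has dense range and $G=WF$. Since $W$ is
isometric, so is $\Gamma$, by Step 1. Thus $\ind\EE=\kappa$ by Lemma
\ref{la:ind}(a), and $\Theta\in\mathscr S_\kappa(J_2,J_1)$ by Proposition
\ref{pn:neg}.
\end{proof}

\begin{Rk}
The de Branges Rovnyak space can be recovered afterwards. For sequences with
one nonzero entry, the equality $[\Gamma x,\Gamma y]=[x,y]_\Theta$ reads
\[
CA^mA^{*n}C^*=\delta_{mn}J_2-
\sum_{\ell=0}^{\min(m,n)}\Theta_{m-\ell}J_1\Theta_{n-\ell}^*,
\]
and so $K_\Theta(p,q)=\sum_{m,n}p^mCA^mA^{*n}C^*\overline q^{\,n}$ in a small
ball. The injective map $\xi\mapsto\sum_np^nCA^n\xi$ therefore identifies $\PP$
with a Pontryagin space of functions on that ball with reproducing kernel
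$K_\Theta$. It turns $A$ into the backward shift and $C$ into evaluation
at $0$.
\end{Rk}

\section{Generalized Carath\'eodory functions}

The other realization theorem of \cite{acs2}, Theorem 10.2 there, needs no
separate construction. We deduce it by the classical device of placing the
function in the corner of a triangular matrix.

\begin{Dn}
Let $J\in\hh^{N\times N}$ be a signature matrix. The class
$\mathscr C_\kappa(J)$ consists of the slice hyperholomorphic functions
$\varphi:\Omega\to\hh^{N\times N}$ for which
\[
k_\varphi(p,q)=\sum_{\ell=0}^\infty
p^\ell\bigl(\varphi(p)J+J\varphi(q)^*\bigr)\overline q^{\,\ell}
\]
has $\kappa$ negative squares in $\Omega$.
\end{Dn}

\begin{Cy}
A slice hyperholomorphic function $\varphi:\Omega\to\hh^{N\times N}$ belongs to
$\mathscr C_\kappa(J)$ if and only if, near the origin,
\begin{equation}\label{eq:cara}
\varphi(p)=\frac12\,C_1\star(I_\PP+pA)\star(I_\PP-pA)^{-\star}C_1^*J
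+\frac{\varphi(0)-J\varphi(0)^*J}{2},
\end{equation}
where $\PP$ is a Pontryagin space of index $\kappa$, the operators
$A:\PP\to\PP$ and $C_1:\PP\to\hh^N$ are bounded, $AA^*=I_\PP$, and $(C_1,A)$ is
observable.
\end{Cy}

\begin{proof}
In terms of the Taylor coefficients of $\psi=\varphi J$, formula
\eqref{eq:cara} reads
\begin{equation}\label{eq:psi}
\psi_0+\psi_0^*=C_1C_1^*,\qquad\psi_n=C_1A^nC_1^*\quad(n\ge1).
\end{equation}
Put
\[
\Theta=\begin{pmatrix}I_N&\psi\\0&I_N\end{pmatrix},\qquad
J_1=J_2=-\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix}.
\]
Then $K_\Theta=\operatorname{diag}(k_\varphi,0)$, so that
$\varphi\in\mathscr C_\kappa(J)$ if and only if
$\Theta\in\mathscr S_\kappa(J_2,J_1)$. For $D=\Theta_0$, $B=(B_1\ \ B_2)$ and
$C^*=(C_1^*\ \ C_2^*)$, condition \eqref{eq:coiso} consists of the identities
\begin{equation}\label{eq:three}
\begin{split}
AA^*&=I_\PP+B_1B_2^*+B_2B_1^*,\\
AC^*&=-BJ_1D^*=(B_1\psi_0^*+B_2\ \ \ B_1),\\
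CC^*&=\operatorname{diag}(\psi_0+\psi_0^*,0).
\end{split}
\end{equation}

If $\varphi\in\mathscr C_\kappa(J)$, realize $\Theta$ as in Theorem
\ref{tm:main}. For $n\ge1$ the second identity gives
\[
CA^nC^*=-\Theta_nJ_1D^*=\operatorname{diag}(\psi_n,0).
\]
Together with the third, this proves \eqref{eq:psi} and shows that
$CA^nC_2^*=0$ for all $n\ge0$. By observability $C_2=0$. Hence $(C_1,A)$ is
observable, $B_1=AC_2^*=0$, and $AA^*=I_\PP$.

Conversely, given $A$ and $C_1$ as in the statement, take $C_2=0$, $B_1=0$ and
$B_2=AC_1^*$. Then $(C,A)$ is observable, \eqref{eq:three} holds, and
$CA^nB=\Theta_{n+1}$ for $n\ge0$. By Theorem \ref{tm:main},
$\Theta\in\mathscr S_\kappa(J_2,J_1)$.
\end{proof}

\end{document}
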